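\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{times,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{convention*}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\NS}{\mathsf{N}^1}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\plov}{plov}

\begin{document}

\title[Volume growth on abelian varieties]{A short proof of the formula for polynomial volume growth on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
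Let $f$ be an automorphism of zero entropy of a $g$-dimensional abelian variety $X$ over an algebraically closed field.
By a theorem of Lin, Oguiso, and Zhang over $\mathbf{C}$, and of Hu in every characteristic, the polynomial volume growth of $f$ is half the sum of the squared sizes of the Jordan blocks of $f$ on the Tate space.
We give a short proof in every characteristic.
It uses no structure theory of endomorphism algebras and evaluates no determinant.

Along the way, we obtain:
(1) the formula $\operatorname{plov}(f)=g+2\sum_{j\ge1}\dim (f^e-1)^j(X)$, where $f^e$ is a unipotent iterate;
(2) a short proof of Hu's theorem that the Jordan blocks of any endomorphism on the Tate space occur in conjugate pairs.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an automorphism of a projective variety $X$ of dimension $g\ge1$ over an algebraically closed field $\bk$, and let $H$ be an ample divisor.
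Gromov \cite{Gromov03} measured the complexity of $f$ by the volume of the iterated graph $\{(x,f(x),\dots,f^{n-1}(x))\}\subset X^n$.
This volume is the top self-intersection number of
\[
\Delta_n(f,H)\coloneqq\sum_{m=0}^{n-1}(f^m)^*H.
\]
It grows polynomially when $f$ is of {\it zero entropy}, that is, when
\begin{equation}
\label{eq:zero}
\lim_{m\to\infty}\big((f^m)^*H\cdot H^{g-1}\big)^{1/m}=1.
\end{equation}
The exponent
\[
\plov(f)\coloneqq\limsup_{n\to\infty}\frac{\log\big(\Delta_n(f,H)^g\big)}{\log n}
\]
is the {\it polynomial volume growth} of Cantat and Paris-Romaskevich \cite{CPR21}.
As observed in \cite{LOZ}, it is one less than the Gelfand--Kirillov dimension of the twisted homogeneous coordinate ring studied by Artin--Van den Bergh \cite{AVdB90} and Keeler \cite{Keeler00}.

\subsection{Polynomial volume growth on abelian varieties}

Let $X$ be an abelian variety.
Fix a prime $\ell\ne\operatorname{char}\bk$ and an embedding of $\ol\bQ\subset\bC$ into $\ol{\bQ}_\ell$.
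We write $V_\ell(X)$ for the $\ell$-adic Tate space and $J_{\zeta,k}$ for the Jordan block of size $k$ with eigenvalue $\zeta$.
Translations act trivially on numerical classes, so we may and do assume that automorphisms of $X$ fix the origin.
The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[{Hu \cite[Theorem~1.1]{Hu24}}]
\label{thm:main}
Let $X$ be a $g$-dimensional abelian variety over $\bk$ and $f$ an automorphism of $X$ of zero entropy.
Then $V_\ell(f)$ has Jordan canonical form $J\oplus\ol J$, where $J=\bigoplus_iJ_{\zeta_i,k_i}$ and the $\zeta_i$ are roots of unity, and
\[
\plov(f)=\sum_ik_i^2.
\]
\end{theorem}

We deduce it from a formula in which the Tate space does not appear.

\begin{theorem}
\label{thm:dim}
Let $f$ be an automorphism of a $g$-dimensional abelian variety $X$ over $\bk$ such that $N\coloneqq f^e-1\in\End(X)$ is nilpotent for some $e\ge1$.
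Then for every ample divisor $H$,
\[
\Delta_n(f,H)^g\asymp n^p,\qquad\text{where}\quad p=g+2\sum_{j\ge1}\dim N^j(X).
\]
\end{theorem}

\begin{remark}
For complex tori, Theorem~\ref{thm:main} is due to Lin, Oguiso, and Zhang \cite[Theorem~1.4]{LOZ}, who compute with $(1,1)$-forms.
Hu's proof turns the volume into a determinant by means of the Riemann--Roch theorem and the Rosati involution.
It then uses Albert's classification to pass to Hermitian matrices, and the degree of the determinant is found in an appendix written with Jiang.
The quasi-unipotency of $f$ is derived there from a comparison of numerical and cohomological dynamical degrees.

More recently, Hu and Jiang \cite{HJ26a} have expressed $\plov(f)$, on any normal projective variety, through the degree of a dynamical intersection polynomial.
In \cite{HJ26b} they treat such polynomials on powers of elliptic curves using confluent Vandermonde determinants.
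Over $\bC$, Fan \cite{Fan26} identifies $\plov(f)$ with a categorical polynomial entropy and recovers the bound $\plov(f)\le g^2$ for abelian varieties.
None of these results is used below.
\end{remark}

\begin{remark}
The usual expansion of $\Delta_n(f,H)$, which goes back to \cite{AVdB90,Keeler00}, involves the classes $(f^*-1)^jH$.
These need not be nef, so their products are hard to control.
We subtract the identity in $\End(X)$ instead, and obtain the nef classes $(N^j)^*H$.
For unipotent $f=1+N$, the divisor $\Delta_n(f,H)$ lies between two constant multiples of
\[
\sum_{j\ge0}n^{2j+1}(N^j)^*H.
\]
There is no cancellation in the top self-intersection of this sum, and its order of growth is found by counting dimensions.

Comparing volumes through two-sided bounds and passing to an iterate are devices from \cite[\S2]{LOZ}; see also \cite[Proposition~A.1]{Hu24}.
The dimension count (Lemma~\ref{lem:count}) is an easy case of the positivity criterion for multidegrees of Castillo, Cid-Ruiz, Li, Monta\~no, and Zhang \cite[Theorem~A]{CCLMZ20}, and we prove it directly.
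\end{remark}

\subsection{Jordan blocks of endomorphisms on the Tate space}

The abelian subvarieties $N^j(X)$ also account for the shape $J\oplus\ol J$.
This needs no hypothesis on the entropy.

\begin{theorem}
\label{thm:jordan}
Let $X$ be an abelian variety over $\bk$ and $\alpha\in\End(X)$.
Let $\rho\in\bZ[t]$ be a nonzero polynomial without multiple roots such that $N\coloneqq\rho(\alpha)$ is nilpotent.
Then $V_\ell(\alpha)$ has Jordan canonical form $J\oplus\ol J$, where $J=\bigoplus_iJ_{\zeta_i,k_i}$ with $\zeta_i\in\ol\bQ$, and
\begin{equation}
\label{eq:dims}
\dim N^j(X)=\sum_i\max(k_i-j,0)\qquad\text{for all }j\ge0.
\end{equation}
\end{theorem}

\begin{remark}
One can always take for $\rho$ the squarefree part of the minimal polynomial of $\alpha$.
After clearing denominators, we thus recover \cite[Theorem~1.5]{Hu24} for all $\alpha\in\End(X)\otimes\bQ$.
That result is proved there by going through the four Albert types.
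Note that the sizes $k_i$ do not depend on the choice of $J$, since each size occurs twice as often in $J\oplus\ol J$ as in $J$.
\end{remark}

\begin{convention*}
Varieties are irreducible and divisors are Cartier.
For real combinations of divisors, $D\le D'$ means that $D'-D$ is nef.
For positive sequences, $a_n\asymp b_n$ means that $a_n/b_n$ and $b_n/a_n$ are both bounded.
\end{convention*}

\section{Intersection numbers of nef pullbacks}

In this section $X$ is any projective variety of dimension $g$ over $\bk$ and $H$ is an ample divisor.
The intersection number of $g$ nef divisors is nonnegative \cite{Kleiman66}.
Expanding $(D+(D'-D))^g$, we get
\begin{equation}
\label{eq:mono}
0\le D\le D'\quad\Longrightarrow\quad D^g\le (D')^g.
\end{equation}

\begin{lemma}
\label{lem:count}
Let $N\colon X\to X$ be a morphism such that $N^r(X)$ is a point.
Put $X_j\coloneqq N^j(X)$, $d_j\coloneqq\dim X_j$, and $L_j\coloneqq(N^j)^*H$.
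Then the polynomial
\[
F(t)\coloneqq\Bigg(\sum_{j=0}^{r-1}t^jL_j\Bigg)^g=\sum_{0\le j_1,\dots,j_g<r}(L_{j_1}\cdots L_{j_g})\,t^{j_1+\dots+j_g}
\]
has nonnegative coefficients and degree $\sum_{j\ge1}d_j$.
\end{lemma}

\begin{proof}
Each $L_j$ is nef, so every product $L_{j_1}\cdots L_{j_g}$ is nonnegative.
Its factors with index at least $j$ are pulled back along $N^j\colon X\to X_j$.
If the product is nonzero, there are therefore at most $d_j$ of them, and
\[
j_1+\dots+j_g=\sum_{j\ge1}\#\{s:j_s\ge j\}\le\sum_{j\ge1}d_j.
\]

To attain this bound, put $a_j\coloneqq d_j-d_{j+1}$, so that $\sum_ja_j=g$ and $\sum_jja_j=\sum_{j\ge1}d_j$.
The generic fibre of the surjection $N\colon X_j\to X_{j+1}$ has dimension $a_j$.
If $c_j>0$ is its degree with respect to $H$, taken over the function field of $X_{j+1}$, then
\[
N_*\big(H^{a_j}\cdot[X_j]\big)=c_j[X_{j+1}].
\]
By the projection formula and induction on $j$, it follows that
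\[
(N^j)_*\big(L_0^{a_0}\cdots L_{j-1}^{a_{j-1}}\cdot[X]\big)=c_0\cdots c_{j-1}[X_j].
\]
For $j=r$ this says that $L_0^{a_0}\cdots L_{r-1}^{a_{r-1}}=c_0\cdots c_{r-1}>0$.
\end{proof}

\section{Endomorphisms of abelian varieties: Proof of Theorem \ref{thm:jordan}}

From now on $X$ is an abelian variety of dimension $g$, and $\NS(X)_\bQ$ is its space of $\bQ$-divisors modulo numerical equivalence.
We use the following textbook facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:lattice}
The group $\End(X)$ is free of finite rank \cite[\S19, Theorem~3]{Mumford}.
\item\label{F:cube}
For every divisor $D$, the map $\alpha\mapsto\alpha^*D$ from $\End(X)$ to $\NS(X)_\bQ$ is quadratic: it equals $B_D(\alpha,\alpha)$ for a symmetric biadditive map $B_D$.
This is the theorem of the cube, together with $[-1]^*D\equiv D$ \cite[\S\S6, 8]{Mumford}.
\item\label{F:tate}
The space $V_\ell(X)$ has dimension $2g$.
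For $\alpha\in\End(X)$, the image of $V_\ell(\alpha)$ is $V_\ell(\alpha(X))$, its characteristic polynomial lies in $\bZ[t]$, and $\det V_\ell(\alpha)=\deg\alpha\ge0$ \cite[\S19, Theorems~1 and~4]{Mumford}.
Here $\deg\alpha=0$ if $\alpha$ is not an isogeny.
\end{enumerate}

\begin{lemma}
\label{lem:qu}
If $f$ is an automorphism of $X$ of zero entropy, then $f^e-1$ is nilpotent for some $e\ge1$.
\end{lemma}

\begin{proof}
By \ref{F:cube}, $q(\alpha)\coloneqq\alpha^*H\cdot H^{g-1}$ is a rational quadratic form on $\End(X)$.
If $\alpha\ne0$, then $\dim\alpha(X)>0$, so a positive multiple of $\alpha^*H$ is represented by a nonzero effective divisor, and $q(\alpha)>0$.
Diagonalizing $q$ over $\bQ$, we see that $\|\cdot\|\coloneqq\sqrt q$ is a norm on $\End(X)\otimes\bR$.
By \eqref{eq:zero}, $\|f^m\|^{1/m}\to1$.

Let $\mu$ be the monic minimal polynomial of $f$ over $\bQ$.
It lies in $\bZ[t]$ by \ref{F:lattice}, and $\mu(0)\ne0$ since $f$ is invertible.
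For a root $\zeta\in\bC$ of $\mu$, evaluation at $\zeta$ is a linear map $\bR[f]\simeq\bR[t]/(\mu)\to\bC$ sending $f^m$ to $\zeta^m$.
Hence $|\zeta|^m=O(\|f^m\|)$, and $|\zeta|\le1$.
By Kronecker's theorem, a nonzero algebraic integer whose conjugates all lie in the closed unit disc is a root of unity.
So $\mu$ divides $(t^e-1)^r$ for some $e,r\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
Let $b_k(\zeta)$ be the number of blocks $J_{\zeta,k}$ in the Jordan form of $V_\ell(\alpha)$.
The abelian subvariety $X_j\coloneqq N^j(X)$ is stable under $\alpha$.
Let $P_j\in\bZ[t]$ be the characteristic polynomial of $\alpha$ on $V_\ell(X_j)=N^jV_\ell(X)$, and let $m_j(\zeta)$ be the multiplicity of $\zeta$ as a root of $P_j$.

Every eigenvalue $\zeta$ of $V_\ell(\alpha)$ is a simple root of $\rho$.
So on a block $J_{\zeta,k}=\zeta+S$, the map $N$ is $S$ times an invertible polynomial in $S$, and $N^j$ has rank $\max(k-j,0)$.
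Thus
\begin{equation}
\label{eq:mult}
m_j(\zeta)=\sum_kb_k(\zeta)\max(k-j,0),\quad\text{whence}\quad b_k=m_{k-1}-2m_k+m_{k+1}.
\end{equation}

For integers $a$ and $b\ne0$, applying \ref{F:tate} to the endomorphism $a-b\alpha$ of $X_j$ gives $P_j(a/b)\ge0$.
So the real polynomial $P_j$ is nonnegative on $\bR$.
Therefore $m_j(\ol\zeta)=m_j(\zeta)$ for all $\zeta$, and $m_j(\zeta)$ is even for real $\zeta$.
By \eqref{eq:mult}, each $b_k$ has the same two properties, which means that the Jordan form is $J\oplus\ol J$.
Finally, summing the first equality of \eqref{eq:mult} over $\zeta$ gives $2\dim X_j=2\sum_i\max(k_i-j,0)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:dim}}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
We have $\Delta_{en}(f,H)=\Delta_n(f^e,H')$ for the ample divisor $H'\coloneqq\Delta_e(f,H)$.
Also, $\Delta_n(f,H)^g$ is nondecreasing in $n$ by \eqref{eq:mono}.
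So we may replace $(f,H)$ by $(f^e,H')$ and assume that $f=1+N$ with $N^r=0$.
Put
\[
D_n\coloneqq\sum_{j=0}^{r-1}n^{2j+1}(N^j)^*H.
\]
Let $c$ and $n_0$ be the constants of the elementary Lemma~\ref{lem:squares}, which depend only on $r$.
We claim that
\begin{equation}
\label{eq:compare}
c^{-1}D_n\le\Delta_n(f,H)\le cD_n\qquad\text{for all }n\ge n_0.
\end{equation}

Let $C\subset X$ be a curve.
By \ref{F:cube}, $\alpha\mapsto\alpha^*H\cdot C$ is a quadratic form on the lattice $\End(X)$.
It is nonnegative there, hence on $\End(X)\otimes\bR$.
So there are finitely many real linear forms $\lambda_s$ with $\alpha^*H\cdot C=\sum_s\lambda_s(\alpha)^2$.
Since $f^m=\sum_{j<r}\binom mjN^j$, we get
\begin{align*}
\Delta_n(f,H)\cdot C&=\sum_s\sum_{m=0}^{n-1}\Bigg(\sum_{j=0}^{r-1}\binom mj\lambda_s(N^j)\Bigg)^2,\\
D_n\cdot C&=\sum_s\sum_{j=0}^{r-1}n^{2j+1}\lambda_s(N^j)^2.
\end{align*}
Apply Lemma~\ref{lem:squares} with $x_j=\lambda_s(N^j)$ and sum over $s$.
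As $c$ and $n_0$ are independent of $C$, this proves \eqref{eq:compare}.

Now \eqref{eq:mono}, \eqref{eq:compare}, and Lemma~\ref{lem:count} give
\[
\Delta_n(f,H)^g\asymp D_n^g=n^gF(n^2)\asymp n^{g+2\sum_{j\ge1}\dim N^j(X)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:qu}, $N\coloneqq f^e-1$ is nilpotent for some $e\ge1$.
Theorem~\ref{thm:jordan} with $\rho=t^e-1$ shows that $V_\ell(f)$ has Jordan form $J\oplus\ol J$, where $J=\bigoplus_iJ_{\zeta_i,k_i}$, $\zeta_i^e=1$, and $\sum_ik_i=g$.
By Theorem~\ref{thm:dim} and \eqref{eq:dims},
\[
\plov(f)=\sum_i\Bigg(k_i+2\sum_{j=1}^{k_i-1}(k_i-j)\Bigg)=\sum_ik_i^2.\qedhere
\]
\end{proof}

\begin{remark}
Fact \ref{F:cube} also determines the largest Jordan block of $f^*$ on $\NS(X)_\bQ$.
Let $r\coloneqq\max_ik_i$, so that $N^r=0\ne N^{r-1}$ by \eqref{eq:dims}.
For every divisor $D$, the class
\[
(f^{em})^*D\equiv\sum_{0\le i,j<r}\binom mi\binom mjB_D(N^i,N^j)
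\]
is a polynomial in $m$ of degree at most $2r-2$.
The degree is exactly $2r-2$ for ample $D$, because then $(N^{r-1})^*D\not\equiv0$.
So the largest block has size $2r-1$, which is \cite[Theorem~1.12]{Hu24}.
\end{remark}

\appendix

\section{Growth rate of sums of squared values of a polynomial}

The rescaling below is a standard one for controllability Gramians (see, e.g., \cite{TZ26}).
The limiting matrix is the one whose determinant is evaluated by Hu and Jiang in \cite[Proposition~A.2]{Hu24}.
We only need it to be positive definite.

\begin{lemma}
\label{lem:squares}
For every $r\ge1$ there are $c\ge1$ and $n_0$ such that, for all $n\ge n_0$ and all $x_0,\dots,x_{r-1}\in\bR$,
\[
c^{-1}\sum_{j=0}^{r-1}n^{2j+1}x_j^2\le\sum_{m=0}^{n-1}\Bigg(\sum_{j=0}^{r-1}\binom mjx_j\Bigg)^2\le c\sum_{j=0}^{r-1}n^{2j+1}x_j^2.
\]
\end{lemma}

\begin{proof}
In the variables $y_j\coloneqq n^{j+1/2}x_j$, the middle term is a quadratic form $Q_n(y)$ whose matrix has entries
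\[
\frac1{n^{i+j+1}}\sum_{m=0}^{n-1}\binom mi\binom mj\ \xrightarrow[n\to\infty]{}\ \frac1{i!\,j!\,(i+j+1)}.
\]
So $Q_n(y)$ converges to $\int_0^1\big(\sum_jy_jt^j/j!\big)^2\,dt$, uniformly on the unit sphere.
This limit is continuous and positive on the sphere.
Hence $c^{-1}\le Q_n\le c$ there for some $c$ and all large $n$, and the lemma follows by homogeneity.
\end{proof}

\end{document}
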